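\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\pf}[1]{\noindent{\bf #1}\quad}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\bf\Large The Number of Sumsets in an Interval}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{Abstract}

Let $Q(n)$ be the number of different sets $A+A$ with
$\emptyset\neq A\subseteq\{0,1,\ldots,n\}$. We prove that
\[Q(n)=c_n\,n^2\,2^{n/2}+O(n^{1+\epsilon}2^{n/2})\]
for every $\epsilon>0$, where $c_n=3/32$ for even $n$ and $c_n=\sqrt2/16$
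for odd $n$. Almost every one of these sumsets comes from exactly one set $A$, and
\begin{enumerate}
\item all but exactly two elements of $A$ have the same parity;
\item the two exceptional elements are more than $n/2$ apart.
\end{enumerate}
\end{quote}

\section{Introduction and Propositions}

We write $2A$ for $A+A$. For real $u,v$, the set of integers $x$ with $u\le x\le v$
is denoted by $[u,v]$, and $A(u,v)=|A\cap[u,v]|$. The two {\it parity classes}
are the sets of even and of odd numbers in $[0,n]$. Logarithms are to base $2$.

How many sets are sumsets? Green and Ruzsa \cite{GR} showed that there are
$2^{p/3+o(p)}$ sets of the form $2A$ modulo a prime $p$. Alon, Granville, and Ubis
\cite{AGU} showed that there are $2^{p/2+o(p)}$ sets $A+B$ when $|A|$ and $|B|$
tend to infinity. In the integers the corresponding quantity is
\[Q(n)=|\{2A:\emptyset\neq A\subseteq[0,n]\}|.\]
It was recorded by Newman in 2006, and its first twenty values are listed in
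\cite[A120411]{OEIS}. It also counts the nonzero binary squares with at most $2n+1$
digits in the dismal arithmetic of Applegate, LeBrun, and Sloane \cite{ALS}.
We know of no earlier asymptotic result for $Q(n)$.

In this paper we find an asymptotic formula for $Q(n)$ and describe the typical sumset.
The method of \cite{GR}, combined with Theorem \ref{F1} below, leads to the estimate
$2^{n/2+o(n)}$. As in the solutions of the Cameron--Erd\H os problem by Green \cite{G1}
and Sapozhenko \cite{Sap}, the main task is to remove the factor $2^{o(n)}$. Here this
is complicated by the fact that many different structures attain the exponent $n/2$.

We use the following theorems. In the first three, $X$ is a set of $k\ge3$ integers
and $\ell=\max X-\min X$.

\begin{theorem}[G.~A.~Freiman \cite{Fr1}]\label{F1}
If $\gcd(X-X)=1$, then \[|2X|\ge\min\{\ell+k,\,3k-3\}.\]
\end{theorem}

\begin{theorem}[G.~A.~Freiman \cite{Fr2}; see also \cite{BG}]\label{F2}
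If $\ell\le2k-3$ and $|2X|\le3k-4$, then $2X$ contains $2k-1$ consecutive integers.
\end{theorem}

\begin{theorem}[R.~Jin \cite{J1}]\label{Jin}
There is $\epsilon_0>0$ such that the following holds for all large $k$. If
$|2X|=3k-3+j$ with $0\le j\le\epsilon_0k$, then $X$ lies in an arithmetic progression
with at most $2k-1+2j$ terms, or in two arithmetic progressions with the same
difference and at most $k+j$ terms in total.
\end{theorem}

\begin{theorem}[M.~Kneser \cite{Kn}]\label{Kneser}
If $D$ is a nonempty subset of a finite abelian group and $H$ is the stabilizer of the
$j$-fold sumset $jD$, then $|jD|\ge j|D+H|-(j-1)|H|$.
\end{theorem}

Part 1 of the next theorem is a special case of the container theorem of Balogh, Morris,
and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. Part 2 is Green's removal
lemma \cite{G2}.

\begin{theorem}\label{tools}
Let $\delta>0$ and let $N$ be sufficiently large.
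\begin{enumerate}
\item Suppose that a $3$-uniform hypergraph has at most $N$ vertices and that any two
vertices lie in at most one edge. Then there are at most $2^{\delta N}$ vertex sets, each
spanning at most $\delta N^2$ edges, such that every independent set lies in one of them.
\item There is $\delta'=\delta'(\delta)>0$ such that if $X_1,X_2,X_3\subseteq[0,N]$ and
$x_1+x_2=x_3$ has at most $\delta'N^2$ solutions with $x_i\in X_i$, then all solutions
can be destroyed by deleting at most $\delta N$ elements from each $X_i$.
\end{enumerate}
\end{theorem}

\pf{Convention} Several arguments concern a sequence of configurations with a
{\it scale} $\kappa\to\infty$. We then write $x\lesssim y$ for $x\le y+o(\kappa)$ and
$x\approx y$ for $|x-y|=o(\kappa)$. A set $S$ {\it almost contains} a set $T$ if
$|T\setminus S|=o(\kappa)$, and $S\approx T$ means that each almost contains the other.
We pass to subsequences whenever convenient. Thus a non-negative quantity which is not
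$o(\kappa)$ can be assumed to exceed a positive constant times $\kappa$.

\medskip

We need four propositions.

\begin{proposition}\label{pig}
If $u\le v$ and $u+v\notin2X$, then $X(u,v)\le\frac12(v-u+1)$. If $X,X'$ are obtained
from two progressions $P,P'$ with the same difference by deleting $t<\min\{|P|,|P'|\}$
terms in total, then $|(P+P')\setminus(X+X')|\le2t$.
\end{proposition}

\pf{Proof} The set $X\cap[u,v]$ is disjoint from its image under $x\mapsto u+v-x$.
For the second statement, all but $2t$ elements of $P+P'$ have more than $t$
representations.

\begin{proposition}\label{cont}
Let $W$ be a union of at most five intervals of length $O(\kappa)$. There is a family of
$2^{o(\kappa)}$ subsets of $W$ such that for every $A\subseteq W$ some member $X$ satisfies
$|A\setminus X|=o(\kappa)$ and $|2X\setminus2A|=o(\kappa)$, uniformly in $A$.
\end{proposition}

\pf{Proof} For each ordered pair $I,I'$ of the intervals, form the hypergraph on the
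disjoint union of $I$, $I'$, and $I+I'$ with edges $(x,x',x+x')$. The triple
$(A\cap I,A\cap I',(I+I')\setminus2A)$ is independent. By the two parts of Theorem
\ref{tools}, it is almost contained in one of $2^{o(\kappa)}$ triples $(X_1,X_2,U)$ with
$(X_1+X_2)\cap U=\emptyset$. Let $X$ be what remains of $W$ after $I\setminus X_1$ and
$I'\setminus X_2$ are removed for all pairs $I,I'$. Then $X$ almost contains $A$. Every
element of $2X\setminus2A$ lies, for some pair, in the set
$((I+I')\setminus2A)\setminus U$, which has size $o(\kappa)$.

\medskip

The next proposition is an approximate form of part of Jin's description \cite{J2} of the
sets with $|2X|=3|X|-3$. The device in Case 1, cutting $X$ where it is half dense and
adjoining to one piece the nearest element of the other, is from \cite{J2}. The sets $L$
and $R$ in Case 2 correspond to the stable holes of \cite{Fr2}.

\begin{proposition}\label{struct}
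Let the scale be $n$. Suppose that $X\subseteq[0,n]$, $\gcd(X-X)=1$,
$\max X-\min X\approx n$, $|X|\approx n/2$, and $|2X|\approx3n/2$. Then one of the
following holds along a subsequence.
\begin{enumerate}
\item[(a)] $2X$ almost contains $[m,m+n]$ for some $m\in[0,n]$.
\item[(b)] $X\approx\{x\in[0,n]:x\equiv i,i+1\pmod4\}$ for some $i$.
\item[(c)] $X\approx[0,u]\cup[n/2+u,n]$, where $0<\lim u/n<1/2$.
\end{enumerate}
\end{proposition}

\pf{Proof} After translating $X$ and changing $n$ by $o(n)$, we can assume that
$0,n\in X$. We can also assume that $X(0,tn)/n$ converges uniformly to a Lipschitz
function $F(t)$ for $0\le t\le1$. Let $f(t)=F(t)-t/2$, so that $f(0)=f(1)=0$.

\medskip

\pf{Case 1} Some component of $\{f>0\}$ does not end at $1$, or some component of
$\{f<0\}$ does not begin at $0$.

\medskip

The reflection $x\mapsto n-x$ exchanges the two possibilities, so let $(p,q)$ be a
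component of $\{f>0\}$ with $q<1$. Let $\alpha$ and $\beta$ be the least and the greatest
$t$ with $F(t)=F(q)$. Then $p<\alpha\le q\le\beta<1$. Let $a$ be the greatest element
of $X$ not exceeding $\alpha n$, and $b$ the least element exceeding $\beta n$. Thus
$a\approx\alpha n$ and $b\approx\beta n$. Put $X_1=X\cap[pn,a]$ and $X_2=X\cap[b,n]$,
so that $|X_1|\approx(q-p)n/2$ and $|X_2|\approx(1-q)n/2$.

For $p<t<q$ the limiting density of $X$ in $[pn,tn]$ exceeds $1/2$. Hence $2X$ almost
contains $[2pn,(p+q)n]$ by Proposition \ref{pig}, and $X_1$ contains two consecutive
integers $w,w+1$ with $w\approx pn$. Theorem \ref{F1} for $X\cap[0,w+1]$ gives
$(2X)(0,2pn)\gtrsim3pn/2$. Subtracting these two contributions from $|2X|$, we get
\begin{equation}\label{budget}
(2X)((p+q)n,2n)\lesssim|X_1|+3|X_2|.
\end{equation}

Suppose that $\gcd(X_2-X_2)>1$. Then $X_2$ lies in one parity class and almost fills it
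in $[qn,n]$. Write $X_1=X'\cup X''$, where $X'$ has the parity of $X_2$ and $X''$ has the
other parity. The sets $X'+b$, $X''+X_2$, and $2X_2$ are disjoint, and together they
attain the bound (\ref{budget}). So $X'+b$ almost contains $(X'+X_2)\cap[0,2b]$. This
means that for every $x\in X'$, the set $X'$ almost fills its class in
$[x,\min\{x+(1-q)n,qn\}]$. Starting from $w$ or $w+1$ and repeating this a bounded number
of times, we see that $X'$ almost fills its class in $[pn,qn]$. Then $|X''|\approx0$ and
$f=0$ on $(p,q)$, a contradiction.

So $\gcd(X_2-X_2)=1$. Let $X^*=X_2\cup\{a\}$. Theorem \ref{F1} gives
$|2X^*|\gtrsim3|X_2|$. All elements of $2X^*$ except $2a$ are at least $a+b$, while
$b+X_1\subseteq[(p+q)n,a+b]$. By (\ref{budget}),
\[|2X^*|\approx3|X^*|\quad\mbox{and}\quad 2X\cap[(p+q)n,a+b]\approx b+X_1.\]
Hence $X_1$ almost contains $(X_1+x-b)\cap[0,a]$ for every $x\in X_2$. By the definition
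of $\beta$, there are arbitrarily small $s>0$ which are limits of $(x-b)/n$ with
$x\in X_2$. For these $s$,
\[F(t'+s)-F(t+s)\ge F(t')-F(t)\qquad(p\le t\le t'\le\alpha-s).\]
By iteration and continuity this holds for all $s>0$. So $f$ is convex between $p$ and
$\alpha$. Therefore $f(\alpha)>0$ and $\alpha<q$.

We now apply Theorem \ref{Jin} to $X^*$. Its first alternative fails because
$1-\alpha>1-q$. So $X^*$ almost fills two progressions with a common difference $d$, and
$d\le4$ by the density of $X_2$. A progression containing $a$ cannot meet $X_2$, since it
would have at least $(b-a)/4-1$ terms outside $X^*$. Thus $X_2$ almost fills a single
progression, and $d=1$. We have shown that $X\cap[qn,n]\approx[(1+q)n/2,n]$.

It follows that $(q,1)$ is a component of $\{f<0\}$. The reflected argument gives
$X\cap[0,qn]\approx[0,qn/2]$. This is (c).

\medskip

\pf{Case 2} There are $0\le q\le p\le1$ such that $f<0$ on $(0,q)$, $f>0$ on $(p,1)$,
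and $f=0$ elsewhere.

\medskip

Let $L=[0,n]\setminus2X$ and $R=[0,n]\setminus(2X-n)$. We can assume that
$L(0,tn)/n$ and $R(0,tn)/n$ converge uniformly. Let $e$ be the least $t\ge 0$ with
$L(tn,n)\approx0$, and $e'$ the greatest $t\le 1$ with $R(0,tn)\approx0$. Proposition
\ref{pig} gives $e\le p$ and $e'\ge q$. If $e\le e'$, then (a) holds. So assume that
$e'<e$, and let $\theta=(e-e')/10$.

The set $L'=L\cap[(e-\theta)n,en]$ has at least a constant times $n$ elements. For
$h\in L'$ we have $h\notin2X$ and $X(0,h)\approx h/2$. Hence exactly one of $x$ and $h-x$
lies in $X$ for all but $o(n)$ values $x\in[0,h]$. Let $N=\min L'$, $D=L'-N$, and
$T=\max D\le N/2$. Let $g(t)$ be the number of $x$ such that $x,x+t\in[0,N]$ and exactly
one of them lies in $X$. Composing two of the reflections shows that $g(t)=o(n)$
uniformly for $t\in D$.

Clearly $g(-t)=g(t)$, and $g(t+t')\le g(t)+g(t')$ for $t,t'\ge0$. Also
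$g(t-t')\le2g(t)+2g(t')$ for $0\le t'\le t\le N/2$, because one can go from $x$ to
$x+t-t'$ inside $[0,N]$ through $x+t$ or through $x-t'$.

The number $d=\gcd D$ is bounded. By Theorem \ref{Kneser} in $\mathbb Z/T\mathbb Z$, every
multiple of $d$ in $[0,T]$ is a signed sum of boundedly many elements of $D$. The terms
can be ordered so that all partial sums lie in $[-T,T]$. Therefore $g(t)=o(n)$ uniformly
for the multiples of $d$ in $[0,T]$, and hence for those in $[0,N]$. Summing over these
$t$, we see that $X$ agrees on $[0,N]$, up to $o(n)$ elements, with a union of residue
classes modulo $d$.

The same argument for $R$ shows that $X$ almost agrees on $[(e'+\theta)n,n]$ with a set of
bounded period. The two intervals overlap in a length proportional to $n$, so the two
periodic sets coincide. Let $d_0$ be the least period of this set and
$\overline X\subseteq\mathbb Z/d_0\mathbb Z$ its image. Then $|\overline X|=d_0/2$ and
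$|2\overline X|\le3d_0/4$. If $H$ is the stabilizer of $2\overline X$, then
$|\overline X+H|\le d_0/2$, because $2\overline X$ is not the whole group. So
$\overline X+H=\overline X$ and $H$ is trivial. Theorem \ref{Kneser} gives
$d_0-1\le3d_0/4$. If $d_0=4$, we have (b). If $d_0=2$, then $X$ almost fills one parity
class and contains an element $m$ of the other, and (a) holds.

\medskip

For $Y=\{y_1<\cdots<y_r\}\subseteq[0,n]$ with $r\ge2$, let
\[k(Y)=n-(y_2-y_1)-(y_r-y_{r-1}).\]

\begin{proposition}\label{fixedY}
There is an absolute constant $c_0>0$ with the following property. Let $Y$ lie in one
parity class, let $P$ be the other class, and let $k=k(Y)\ge0$. Then the sets $X\cup Y$
with $X\subseteq P$ have $O(2^{n/2-c_0k})$ different sumsets.
\end{proposition}

\pf{Proof} Call $X$ {\it maximal} if adding any new element of $P$ to it enlarges
$2(X\cup Y)$. Every sumset comes from a maximal $X$. So it suffices to show that a
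uniformly random $X\subseteq P$ is maximal with probability exponentially small in $k$.
We call such probabilities {\it negligible}, and we can assume that $k$ is large.

Let $J$ be the set of elements of $P$ in the middle third of
$[y_2-y_1,\,n-y_r+y_{r-1}]$. Then $|J|\ge k/7$ and $J\subseteq[k/3,n-k/3]$. Moreover
$|J+Y|=O(k)$, because $y_{r-1}-y_2\le k$ when $r\ge3$. An even number in $[0,2n]$ at
distance $t$ from $\{0,2n\}$ is the sum of at least $t/4-2$ disjoint pairs from $P$.
Hence $J+P\subseteq2X$ except with negligible probability.

For $h\in J+Y$, call $(h-Y)\cap[0,n]$ the {\it block} of $h$. Call the block
{\it vacant} if it is disjoint from $X$, that is, if $h\notin X+Y$. If $X$ is maximal and
$J+P\subseteq2X$, then every element of $J\setminus X$ lies in a vacant block. The block
of $h$ comes from an initial segment of $Y$ if $h\le n$, and from a final segment
otherwise. So each point lies in at most $2i$ blocks of size $i$. Every block has size
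at least $2$, since $y_2\le h\le n+y_{r-1}$.

Fix a large constant $s$. Call $x\in J$ {\it free} if $x\notin X$ and $x$ lies in no
vacant block of size at most $s$. Increasing events are positively correlated (Harris's
inequality), so $x$ is free with probability at least
\[\gamma=\frac12\prod_{i\ge2}(1-2^{1-i})^{2i}>0.\]
The number of free points depends on $O_s(k)$ random bits, each of which changes it by
$O_s(1)$. By the bounded differences inequality, at least $\gamma|J|/2$ points are free,
except with negligible probability.

Each block of size greater than $s$ contains a sub-block given by the first $s$ or the
last $s$ elements of $Y$, and each point lies in at most $2s$ of these sub-blocks. The
same inequality shows that at most $v=2^{1-s}|J+Y|$ of the blocks of size greater than
$s$ are vacant, except with negligible probability.

If $X$ is maximal and none of the exceptions occurs, then at most $v$ vacant blocks cover
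at least $\gamma|J|/2$ points. The probability of this is at most
\[2^{-\gamma|J|/2}\sum_{i\le v}\binom{|J+Y|}{i}.\]
This is negligible when $s$ is large enough, since $\gamma$ does not depend on $s$.

\medskip

Finally we name the structures which compete for the exponent $n/2$.

\begin{definition}\label{model}
A {\bf model} is a set $Z\subseteq[0,n]$, together with its {\bf breakpoints} and two
{\bf anchors}, of one of the following types.
\begin{enumerate}
\item Let $m\in[0,n]$ and $\sigma,\tau\in\{*,0,1\}$. The part of $Z$ in $[0,m]$ is
$[m/2,m]$ if $\sigma=*$, and otherwise consists of all numbers of parity $\sigma$. The
part in $[m+1,n]$ is $[m+1,(m+n)/2]$ if $\tau=*$, and otherwise consists of all numbers
of parity $\tau$. The breakpoints are $m$, together with $m/2$ if $\sigma=*$ and
$(m+n)/2$ if $\tau=*$. The anchors are $0$ and $n$.
\item $Z=\{x\in[0,n]:x\equiv i,i+1\pmod4\}$. There are no breakpoints. The anchors are
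$0$ and $n$.
\item $Z=[0,n/4]\cup[3n/4,n]$. The breakpoints are $n/4$ and $3n/4$. The anchors are $t$
and $t+n/4$ for some $t\in[0,n]$.
\end{enumerate}
A set $A\subseteq[0,n]$ is {\bf $\kappa$-close} to the model if every element of
$A\setminus Z$ is within distance $\kappa$ of a breakpoint, except for at most one element
within distance $\kappa$ of each anchor. Let $\kappa(A)$ be the least positive integer
$\kappa$ for which $A$ is $\kappa$-close to some model.
\end{definition}

There are $O(n)$ models, each with $\bigl||Z|-n/2\bigr|\le2$, and always
$\kappa(A)\le n$. At most $2^{n/2+15\kappa}$ sets are $\kappa$-close to a given model.

\section{Main Theorem}

Let $\cG_n$ be the family of sets $X\cup\{y,y'\}$, where $X$ lies in one parity class,
$y$ and $y'$ lie in the other, and
\[\min X<y<y'<\max X,\qquad y'-y>n/2.\]

\begin{theorem}\label{main}
Let $\epsilon>0$.
\begin{enumerate}
\item Different members of $\cG_n$ have different sumsets.
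\item The subsets of $[0,n]$ outside $\cG_n$ have $O_\epsilon(n^{1+\epsilon}2^{n/2})$
different sumsets.
\item $\displaystyle Q(n)=\frac{n^2}{32}\left(2^{\lfloor n/2\rfloor+1}
+2^{\lceil n/2\rceil}\right)+O_\epsilon(n^{1+\epsilon}2^{n/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
It follows that all but a fraction $O(n^{\epsilon-1})$ of the sumsets come from a unique
set $A$, and that this set lies in $\cG_n$.

The number of sumsets with $0,n\in A$ is $Q(n)-2Q(n-1)+Q(n-2)$. For even $n$ it is
$(\frac1{64}+o(1))n^22^{n/2}$. For odd $n$ the main terms cancel, and it is
$O(n^{1+\epsilon}2^{n/2})$.

The main term does not dominate for small $n$. For example, $Q(19)=348832$ by
\cite{OEIS}, which is about fifteen times the main term.
\end{remark}

We divide the proof according to the number of elements of $A$ in the two parity classes.

\subsection{Proof of Theorem \ref{main} when one parity is rare}

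Let $A=X\cup\{y,y'\}\in\cG_n$ and $t=y'-y$. The least and greatest elements of $2A$
determine $\min X$ and $\max X$. The odd part of $2A$ is $(X+y)\cup(X+y')$, so its least
and greatest elements determine $y$ and $y'$. The odd sums below $y'$ determine
$X\cap[0,t-1]$, and those above $y+n$ determine $X\cap[n-t+1,n]$. Since $t>n/2$, this
proves part 1.

Each parity class contains $n^2/32+O(n)$ pairs $y<y'$ with $y'-y>n/2$. For such a pair,
the fraction of subsets $X$ of the other class with $X\cup\{y,y'\}\notin\cG_n$ is
$O(2^{-y/2}+2^{-(n-y')/2})$. These exceptions total $O(n2^{n/2})$. Hence
\[|\cG_n|=\frac{n^2}{32}\left(2^{\lfloor n/2\rfloor+1}+2^{\lceil n/2\rceil}\right)
+O(n2^{n/2}),\]
and part 3 will follow from part 2.

Now let $A\notin\cG_n$, and let $Y=\{y_1<\cdots<y_r\}$ be its intersection with a parity
class. There are $O(n2^{n/2})$ such sets $A$ with $r\le1$, and we have just seen that
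there are $O(n2^{n/2})$ with $r=2$ and $k(Y)<0$. For each $k\ge0$ at most $n$ pairs $Y$
have $k(Y)=k$. By Proposition \ref{fixedY}, these pairs give $O(n2^{n/2})$ sumsets
altogether.

If $r\ge3$, then
\[k(Y)=y_1+(y_{r-1}-y_2)+(n-y_r).\]
The model of type 1 with $m=y_2$ and with $\sigma=\tau$ opposite to the parity of $Y$
shows that $\kappa(A)\le\max\{k(Y),1\}$. So if $0<\eta<1$ and $3\le r\le\eta\kappa(A)$,
then $r\le\eta k(Y)$. The number of such $Y$ with $k(Y)=k$ is at most
\[(n+1)(k+1)^2\sum_{i\le\eta k}\binom ki.\]
Fix $\eta$ so small that this is $O(n2^{c_0k/2})$. Proposition \ref{fixedY} again gives
$O(n2^{n/2})$ sumsets altogether.

\subsection{Proof of Theorem \ref{main} when both parities are frequent}

It remains to count the sumsets of the sets $A$ which have more than $\eta\kappa(A)$
elements of each parity. Call these sets {\it mixed}.

\begin{lemma}\label{key}
For each $0<\epsilon<1$ there is $c>0$ such that the following holds for all large $n$,
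all $\kappa\ge\epsilon\log n$, and all models $Z$. The mixed sets $A$ which are
$\kappa$-close to $Z$ and satisfy $\kappa(A)=\kappa$ have at most
$n^\epsilon2^{n/2-c\kappa}$ different sumsets.
\end{lemma}

There are $O(n^{1+15\epsilon}2^{n/2})$ sets with $\kappa(A)<\epsilon\log n$. Summing
Lemma \ref{key} over $\kappa$ and over the $O(n)$ models therefore proves part 2 of
Theorem \ref{main}, since $\epsilon$ is arbitrary.

\medskip

\pf{Proof of Lemma \ref{key}} Suppose that the lemma fails. Then there is a sequence of
$n$, $\kappa$, $Z$, and families $\cA$ of such sets with pairwise different sumsets, for
which
\begin{equation}\label{large}
|\cA|\ge n^\epsilon2^{n/2-o(\kappa)}.
\end{equation}
From now on the scale is $\kappa$. We can assume that either $\kappa=o(n)$ or
$n=O(\kappa)$. We will find a member of $\cA$ which is $\kappa/2$-close to some model,
contrary to $\kappa(A)=\kappa$.

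\begin{claim}\label{c1}
After passing to a subfamily of size at least $2^{n/2-o(\kappa)}$, we can find
$X\subseteq[0,n]$ such that $A\setminus X$ and $2X\setminus2A$ do not depend on
$A\in\cA$, and $|A\setminus X|=o(\kappa)$. If $\kappa=o(n)$, then $X\subseteq Z^+$, where
$Z^+$ consists of $Z$ and the points of $[0,n]$ within distance $\kappa$ of a breakpoint.
\end{claim}

\pf{Proof of Claim \ref{c1}} A set of size $O(\kappa)$ has $2^{o(\kappa)}$ subsets of
size $o(\kappa)$. So if $n=O(\kappa)$, the claim follows from Proposition \ref{cont} with
$W=[0,n]$ and the pigeonhole principle. Assume that $\kappa=o(n)$.

Let $M=100+10/\epsilon$. Call $h$ {\it popular} if it has at least $M\kappa$ ordered
representations in $Z^++Z^+$. The number of $\kappa$-close sets whose sumset misses a
popular number is at most
\[(2n+1)\,2^{n/2+15\kappa}(3/4)^{(M\kappa-1)/2}\le2^{n/2-\kappa},\]
since $n\le2^{\kappa/\epsilon}$. We discard these sets.

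For $i=1,2$, let $W_i$ be the set of points of $[0,n]$ within distance $10iM\kappa$ of
$0$, $n$, or a breakpoint. Given $A$, apply Proposition \ref{cont} to
$A\cap Z^+\cap W_i$, intersect the resulting set with $Z^+$, and add $Z^+\setminus W_i$.
We obtain one of $2^{o(\kappa)}$ sets $X$ with
\begin{equation}\label{window}
Z^+\setminus W_i\subseteq X\subseteq Z^+,\quad|A\setminus X|=o(\kappa),\quad
|K|=o(\kappa),
\end{equation}
where $K=2(X\cap W_i)\setminus2A$. There are $2^{o(\kappa)}$ possibilities for the triple
$(X,A\setminus X,K)$.

Call $A$ {\it regular} if $x,x'\in Z^+$ and $x+x'\notin2A$ imply $x,x'\in W_2$. For
regular $A$ and $i=2$ we have $2X\setminus2A=K$. So it suffices to show that only
$o(|\cA|)$ members of $\cA$ are irregular.

The set $Z^+$ is a union of two progressions $P_0,P_1$ with a common difference at most
$4$, whose ends are within distance $\kappa+4$ of $0$, $n$, or a breakpoint. Hence $x+x'$
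is popular whenever $x\in Z^+\setminus W_1$, $x'\in P_j$, and $|P_j|\ge M\kappa$. If an
irregular set exists, we can therefore assume that $|P_1|<M\kappa$. Then $Z$ has type 1,
and $P_0,P_1$ have opposite parities. Moreover $P_1$ lies in
$I=[m-2M\kappa,m+2M\kappa]$, and $P_0$ contains all of its parity class in
$[3M\kappa,n-3M\kappa]$.

Use (\ref{window}) with $i=1$, and fix $X$, $A\setminus X$, and $K$. Let $B=X\cap P_0$
and $C=X\cap P_1$. Let $e$ be the greatest number in $[-1,n]$ outside $2X$, and $e'$ the
least number in $[0,n+1]$ with $n+e'\notin2X$. Put
\[\Gamma=B\cap I\cap[e+1,e'-1].\]

We first show that $A\setminus\Gamma$ determines $2A$. Let $h\in\Gamma+(A\cup\Gamma)$.
Then $e<h<n+e'$, so $h=x+x'$ with $x,x'\in X$. If $x,x'\in W_1$, then $h\in2A\cup K$.
Otherwise we can assume that $x\in P_0\setminus W_1$. If $x'\in P_0$, then $h$ is popular
and $h\in2A$. If $x'\in P_1$, then $h$ is odd, so $h=z+y$ with $z\in\Gamma$ and with
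$y\in A$ of the parity of $P_1$. This $y$ lies in $I$ or within distance $\kappa$ of $0$
or $n$. Then $x=y+(z-x')\in W_1$, a contradiction. Therefore
\[2A=2(A\setminus\Gamma)\cup\bigl((\Gamma+(A\cup\Gamma))\setminus K\bigr),\]
and the right side depends only on $A\setminus\Gamma$.

Next we show that
\begin{equation}\label{bits}
|X\setminus\Gamma|\le n/2+O(1).
\end{equation}
Proposition \ref{pig} gives $X(0,e)\le e/2+1$ and $X(e',n)\le(n-e')/2+1$. If $e<e'$, then
between $e$ and $e'$ the set $X\setminus\Gamma$ has only one parity inside $I$ and only
one parity outside $I$, and (\ref{bits}) follows. Let $e'\le e$. If $C\subseteq[0,e]$ or
$C\subseteq[e',n]$, then the rest of $X$ has one parity, and (\ref{bits}) follows again.
Otherwise $e,e'\in I$, and by reflection we can assume that $m\le n/2$. Since $B$ misses
only $O(\kappa)$ elements of its class, the number $n+e'\notin2X$ is odd. The set
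$n+e'-(C\cap[e',n])$ lies in the class of $B$ and in $[n-4M\kappa,n]$, and it is disjoint
from $B$. Hence $X(e+1,n)\le(n-e)/2+O(1)$, which proves (\ref{bits}).

Thus at most $2^{n/2+o(\kappa)}$ members of $\cA$ are irregular. Now, for an irregular
$A$ there is $h\notin2A$ in $(P_0\setminus W_2)+P_1$. The set $h-(A\cap P_1)$ lies in
$P_0\setminus W_1\subseteq X\setminus\Gamma$ and is disjoint from $A$. It has at least
$\eta\kappa-2$ elements because $A$ is mixed. If we choose $h$ and $A\cap C$ before the
rest of $A\setminus\Gamma$, we get the second bound
$n\,2^{n/2-\eta\kappa+o(\kappa)}$. The smaller of the two bounds is at most
$n^\epsilon2^{n/2-\epsilon\eta\kappa+o(\kappa)}$. This is $o(|\cA|)$ by (\ref{large}),
and the claim is proved.

\medskip

Let $a=\min X$, $b=\max X$, $\ell=b-a$, and
\[V=[a,b+n]\setminus2X.\]
A member $A$ of $\cA$ is determined by $A\cap X$. It is also determined by $2A\cap V$,
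because $2A\cap2X$ is fixed and a sum outside $[a,b+n]$ uses only elements of
$A\setminus X$. The next claim compares these two descriptions. It remains true for any
subfamily of size at least $2^{n/2-o(\kappa)}$.

\begin{claim}\label{c2}
We have $\gcd(X-X)=1$, $|X|\approx|V|\approx n/2$, and $|2X|\approx\ell+n/2$. Moreover:
\begin{enumerate}
\item[(i)] $V(0,u)\lesssim X(0,u)$ and $V(n+u,2n)\lesssim X(u,n)$, uniformly for
$u\in[0,n]$.
\item[(ii)] If $T\subseteq V$ and $2A\cap T$ does not depend on $A\in\cA$, then
$|T|\approx0$.
\item[(iii)] If $z\neq z'$ belong to all $A\in\cA$, then
$|V\cap(X+z)\cap(X+z')|\approx0$.
\end{enumerate}
\end{claim}

\pf{Proof of Claim \ref{c2}} The two descriptions give $|X|\gtrsim n/2$ and
$|V|\gtrsim n/2$. The set $X$ meets both parity classes because the members of $\cA$ are
mixed. Hence $\gcd(X-X)=1$, and Theorem \ref{F1} gives
\[|V|=n+\ell+1-|2X|\le\max\{n+1-|X|,\;2n+4-3|X|\}.\]
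This proves the first sentence.

Since $A\cap[0,u]$ determines $2A\cap[0,u]$, we have $|\cA|\le2^{X(0,u)+|V|-V(0,u)}$.
This and its reflection give (i). In (ii) we have $|\cA|\le2^{|V|-|T|}$.

If (iii) fails, choose a subset $T$ of the intersection, of size proportional to
$\kappa$, such that the pairs $\{h-z,h-z'\}$ with $h\in T$ are disjoint. A random subset
of $X$ meets these pairs independently, each with probability $3/4$. By Chernoff's
inequality there is $c'>0$ such that at most $2^{|X|-c'\kappa}$ members of $\cA$ have
$|2A\cap T|<\frac58|T|$. By the same inequality, at most $2^{|V|-c'\kappa}$ subsets of
$V$ have at least $\frac58|T|$ elements in $T$. This contradicts the size of $\cA$.

\begin{claim}\label{c3}
The set $X$ satisfies (a), (b), or (c) of Proposition \ref{struct} at the scale $\kappa$.
\end{claim}

\pf{Proof of Claim \ref{c3}} If $n-\ell$ is not $o(\kappa)$, then Theorem \ref{F2}
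applies and gives (a). So let $\ell\approx n$. If $n=O(\kappa)$, we use Proposition
\ref{struct}. So let $\kappa=o(n)$. Then $X\subseteq Z^+$ and $|Z\setminus X|=O(\kappa)$.
If $Z$ has type 2, then $Z^+=Z$ and (b) holds.

Suppose that $Z$ has type 3. Let $X_1,X_2$ be the two parts of $X$, with diameters
$\ell_1,\ell_2$. The sets $2X_1$, $X_1+X_2$, and $2X_2$ are disjoint, so Theorem \ref{F1}
gives $|2X|\ge2|X|+\ell_1+\ell_2-1$. Hence $\ell_1+\ell_2\lesssim|X|$, and (c) holds.

Suppose that $Z$ has type 1. By reflection we can assume that $m\le n/2$. Since
$\ell\approx n$, we have $\tau\neq*$, and $\sigma=*$ is possible only if $m=O(\kappa)$.
Let $B$ be the part of $X$ of parity $\tau$, let $D$ be the rest of that parity class,
and let $C=X\setminus B$. Then $C\neq\emptyset$, $|D|\approx|C|$, and
$w=\max C\le m+\kappa$. Let $e$ be the greatest element of $[0,w]\setminus2X$, or $0$ if
there is none. By Proposition \ref{pig},
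\begin{equation}\label{defect}
D(0,e)\ge C(0,e)-O(1).
\end{equation}
We show that only $o(\kappa)$ numbers $h\in[w+1,n+e]$ lie outside $2X$. This gives (a)
with $e$ in place of $m$.

\medskip

\pf{Case 1} $h$ is even.

\medskip

The sets $C$ and $h-C$ are disjoint subsets of $[0,h]$ of the same parity, so
$|C|\le h/4+O(1)$. If $h\le n$, then in the same way $B(0,h)\le h/4+O(1)$, and so
$|D|\ge h/4-O(1)$. Suppose that $h>n$. Since $h$ has only $O(\kappa)$ representations in
$Z+Z$, we must have $h=n+o(n)$, $m=n/2-o(n)$, and $\sigma=1-\tau$. Then
$B\subseteq[h-n,n]$, so $|B|\le(2n-h)/4+O(1)$, and again $|D|\ge h/4-O(1)$. Thus every
such $h$ satisfies $h\approx4|C|$.

\medskip

\pf{Case 2} $h$ is odd and $h\le n+\min C$.

\medskip

If $H$ is the set of these $h$, then $H-C\subseteq D$. So either $H$ is empty or
$|H|\le|D|-|C|+1=o(\kappa)$.

\medskip

\pf{Case 3} $h$ is odd and $h>n+\min C$.

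\medskip

Here $h-w>e$. Otherwise $h\le2w\le2m+2\kappa$, which forces $m=n/2-O(\kappa)$,
$h=n+O(\kappa)$, and $\min C=O(\kappa)$. Then $\sigma=1-\tau$, and the number of
representations of $h$ in $Z+Z$ is proportional to $n$, contrary to $h\notin2X$.

So if $H$ is the set of these $h$, then $H-(C\cap[e,w])\subseteq D\cap[e+1,n]$. If $H$ is
not empty, then (\ref{defect}) gives $|D|\ge|C|+|H|-O(1)$. Hence $|H|=o(\kappa)$.

\begin{claim}\label{c4}
Suppose that $2X$ almost contains $[m,m+n]$. Then either
\[X\cap[0,m]\approx V\cap[0,m]\approx[m/2,m],\]
or, up to $o(\kappa)$ elements, $X\cap[0,m]$ consists of all numbers of one parity in
$[0,m]$ and $V\cap[0,m]$ consists of all odd numbers in $[0,m]$. The reflected statement
holds for $X\cap[m,n]$ and $V\cap[m+n,2n]$.
\end{claim}

\pf{Proof of Claim \ref{c4}} Let $e$ be the greatest element of $V\cap[0,m]$, or $0$ if
there is none. By (i) and Proposition \ref{pig},
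$V(0,m)\lesssim X(0,e)\lesssim e/2$. In the same way $V(m+n,2n)\lesssim(n-m)/2$. Since
$|V|\approx n/2$, we get
\[e\approx m\quad\mbox{and}\quad V(0,m)\approx X(0,m)\approx m/2.\]
We can assume that $m$ is not $o(\kappa)$. Then $a\lesssim m/2$. If $a\approx m/2$, the
first alternative holds. So assume that $m-2a$ is not $o(\kappa)$.

The sets $V$ and $X+a$ are disjoint, and $X(0,m-a)\gtrsim m/2-a$. Hence their union
almost contains $[a,m]$. Let $a\le t\le e-a$, and let $h$ be the least element of $V$
with $h\ge t+a$. Then $X(a,h-a)\lesssim(h-2a)/2$ by Proposition \ref{pig}, while $X$
almost contains $[t,h-a]$. Subtracting, and using $e\approx m$, we obtain
\begin{equation}\label{thin}
X(0,t)\lesssim(t-a)/2\qquad(a\le t\le m-a).
\end{equation}
Take $t=\min\{2a,m-a\}$. Since $[a,t-1]\subseteq V$, it follows from (i) and (\ref{thin})
that $t\approx a$. Hence $a\approx0$.

Now $V(0,t)\approx t-X(0,t)$ for $t\le m$, so (i) and (\ref{thin}) give
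$X(0,t)\approx t/2$. The set $X'=X\cap[0,m/2]$ therefore has size $\approx m/4$ and
diameter $\approx m/2$. Its sumset lies in $[0,m]\setminus V$, which has size
$\approx m/2$. By Theorem \ref{F1}, $\gcd(X'-X')>1$. So $X'$ almost fills a parity class
in $[0,m/2]$, and $2X'$ almost contains the even numbers in $[0,m]$. Thus, on $[0,m]$,
the set $V$ almost coincides with the odd numbers and $X+a$ with the even numbers. This
is the second alternative.

\medskip

We now finish the proof of Lemma \ref{key}. In each case of Claim \ref{c3} we will have a
model $Z'$ with $X\approx Z'$. Since $|X\setminus Z'|=o(\kappa)$, we can then pass to a
subfamily of size at least $2^{n/2-o(\kappa)}$ in which $E=A\setminus Z'$ does not depend
on $A$. We locate the elements of $E$ with (ii) and (iii).

\medskip

\pf{Case (a)} Let $Z'$ be the model of type 1 given by Claim \ref{c4}. By symmetry it is
enough to consider $E\cap[0,m]$.

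Suppose that $\sigma=*$. If $E$ has elements $z<z'<m/2-\kappa/2$, then
$V\cap(X+z)\cap(X+z')$ almost contains $[z'+m/2,m]$, contrary to (iii). So $E$ has at most
one element $z<m/2-\kappa/2$. If $z$ exists, then it is $\min A$, and no sum below
$m/2+z$ uses an element of $Z'$. Hence $z\approx0$ by (ii).

Suppose that $\sigma\in\{0,1\}$. If $E$ has elements $z<z'<m-\kappa/2$, then
$V\cap(X+z)\cap(X+z')$ almost contains the odd numbers in $[z',m]$, contrary to (iii). So
$E$ has at most one element $z<m-\kappa/2$. If $z$ exists, then $2A$ has no odd element
below $z$. Hence $z\approx0$ by (ii).

\medskip

\pf{Case (b)} Let $Z'$ be the model of type 2 with $X\approx Z'$. Then $V$ almost
coincides with the residue class $2i+3$ modulo $4$ in $[0,2n]$, which is disjoint from
$2Z'$. For $z\in E$, the set $X+z$ almost contains $V\cap[z,z+n]$. By (iii), any two
elements of $E$ differ by $n-o(\kappa)$. By (ii), $E$ has at least two elements. So $E$
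consists of one element $\approx0$ and one element $\approx n$.

\medskip

\pf{Case (c)} Here $V\approx[2u,n/2+u]\cup[n+u,n+2u]$. The two inequalities in (i) give
$n/2-u\lesssim u$ and $u\lesssim n/2-u$. So $X\approx Z'=[0,n/4]\cup[3n/4,n]$, and $V$
almost contains $[n/2,3n/4]$.

Let $y$ be the greatest element of $E$ not exceeding $n/2$, or $n/4$ if there is none.
Let $y'$ be the least element of $E$ exceeding $n/2$, or $3n/4$ if there is none. For
$z\in E$, the set $X+z$ almost contains $[n/2,z+n/4]$ if $z\le n/2$, and $[z,3n/4]$ if
$z>n/2$. By (iii), every element of $E$ other than $y,y'$ is $\approx n/4$ or
$\approx3n/4$, and $y+n/4\lesssim y'$. No sum strictly between $y+n/4$ and $y'$ uses an
element of $Z'$. Hence $y'\approx y+n/4$ by (ii). We give $Z'$ the anchors
$\lfloor y\rfloor$ and $\lfloor y\rfloor+n/4$.

\medskip

In every case the members of the subfamily are $\kappa/2$-close to $Z'$ when $n$ is
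large. This contradicts $\kappa(A)=\kappa$. Lemma \ref{key}, and with it Theorem
\ref{main}, is proved.

\section{Questions}

In the proof of Lemma \ref{key}, the factor $n^\epsilon$ is needed only for the irregular
sets. Apart from at most two elements, such a set has all its elements of one parity in a
short cluster.

\begin{question}
What is the order of magnitude of $Q(n)-|\cG_n|$? Is it at most
$n(\log n)^{O(1)}2^{n/2}$?
\end{question}

The recovery of $A\in\cG_n$ from its odd sums uses the fact that there are only two
summands.

\begin{question}
For fixed $h\ge3$, what is the asymptotic number of $h$-fold sumsets of subsets of
$[0,n]$, and what does a typical one look like?
\end{question}

\end{document}
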